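\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[A short proof of a weak Harnack inequality]
{A short proof of the weak Harnack inequality for a mixed local and nonlocal parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the weak Harnack inequality of Garain and Kinnunen, for sign changing supersolutions of a mixed local and nonlocal parabolic equation, from a single test function built from the Gaussian kernel.
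The proof uses no iteration, no covering argument, no Sobolev or Poincar\'e inequality and no lemma of John-Nirenberg or Bombieri-Giusti type.
It also gives a weak type estimate at the critical exponent $1+\frac2N$, and it needs no positive lower bound on the kernel.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the weak Harnack inequality of Garain-Kinnunen \cite{GK} for the equation
\begin{equation}\label{eq}
\partial_t u+\mathcal Lu=\Delta u\quad\text{in }\Omega\times(0,T).
\end{equation}
Here $\Omega$ is a bounded domain in $\R^N$, $N\ge2$, and
\[
\mathcal Lu(x,t)=2\,\mathrm{P.V.}\int_{\R^N}\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy,
\]
where the factor $2$ only serves to match the weak formulation in \cite{GK}.
The kernel is measurable, $K(x,y,t)=K(y,x,t)$, and
\begin{equation}\label{kernel}
0\le K(x,y,t)\le\frac{\Lambda}{|x-y|^{N+2s}}
\end{equation}
with $0<s<1$ and $\Lambda\ge1$. The model case is $\partial_tu+(-\Delta)^su=\Delta u$.

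For time independent kernels, Foondun \cite{Fo} and Chen-Kumagai \cite{CK} obtained Harnack inequalities for mixed operators through heat kernel estimates and probabilistic arguments.
For purely nonlocal parabolic equations, see Felsinger-Kassmann \cite{FK}, Str\"omqvist \cite{St} and Kassmann-Weidner \cite{KW}.
The proof in \cite{GK} follows Moser \cite{Mo}. It consists of two families of energy estimates, two Moser iterations, a logarithmic estimate based on a weighted Poincar\'e inequality, and two applications of the lemma of Bombieri-Giusti \cite{BG}.
In the local case, Niebel-Zacher \cite{NZ} removed the Poincar\'e inequality from this scheme.
Another route for mixed equations is expansion of positivity, see R\u adulescu-Shang-Zhang \cite{RSZ} and Kar \cite{Kar}. The latter works on the Heisenberg group and replaces Moser iteration by De Giorgi's method and a clustering lemma.
Wang \cite{Wa} treats the nonlocal operator as a perturbation of the Laplacian by a Duhamel series, under the different symmetry condition $K(x,x+z)=K(x,x-z)$.
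For elliptic nonlocal equations, Liu-Tian \cite{LT} prove endpoint weak Harnack estimates, with the subcritical inequality as an input.

Our result (Theorem \ref{main}) contains the main theorem of \cite{GK}, with the same cylinders, the same tail and the same dependence of the constant.
Like \cite{Wa}, we regard $\mathcal L$ as a term of lower order. Under \eqref{kernel}, however, $\mathcal Lg$ need not be bounded for smooth $g$ when $s\ge\frac12$, which obstructs a direct comparison with the heat equation. Instead we test \eqref{eq} with
\[
\phi=\frac{g\,h}{u+h},
\]
where $g$ is a cut-off backward heat kernel and $h-1$ is the heat potential of a level set of $u$.
For this test function, the nonlocal term is bounded by the tail plus a quantity that does not involve $u$ (Lemma \ref{energy}).
That quantity is under control because $t^{-s}$ is integrable at $0$ (Lemma \ref{weights}).
The outcome is a logarithmic estimate (Lemma \ref{log}), from which the theorem is read off.

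Several ingredients are classical. Integrating a logarithm of the solution against a Gaussian goes back to Nash \cite{Na}.
The functional behind Lemma \ref{energy}, namely $\int gh\log(1+u/h)\,dx$, has the form of the general relative entropies of Michel-Mischler-Perthame \cite{MMP}, except that our $g$ and $h$ belong to the heat equation and not to the equation for $u$.
Lemma \ref{algebra} is a variant of the discrete Picone inequality, see Brasco-Franzina \cite{BF}.
We are not aware of an earlier proof of a weak Harnack inequality that combines them in this way.
No result of the cited papers is used below; we need only standard properties of mollifiers and of the Gaussian kernel.
The argument relies on the local operator being the Laplacian, as it is in \cite{GK}, and we make no claim about measurable second order coefficients.

\section{Preliminaries and main results}
We write $a_\pm=\max\{\pm a,0\}$ and $B_r=B_r(0)$. The symbol $|E|$ stands for Lebesgue measure and $\fint_E$ for the mean value over $E$.
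Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$, $s$ and $\Lambda$. Let
\[
\cE_t(f,\phi)=\int_{\R^N}\int_{\R^N}\big(f(x)-f(y)\big)\big(\phi(x)-\phi(y)\big)K(x,y,t)\,dx\,dy.
\]
If $B'\Subset B$ are balls, $f\in L^\infty(\R^N)\cap W^{1,2}(B)$, and $\phi\in W^{1,2}_0(B')$ is extended by zero, then this integral converges absolutely and
\begin{equation}\label{cont}
|\cE_t(f,\phi)|\le C(N,s,\Lambda,B,B')\big(\|\nabla f\|_{L^2(B)}+\|f\|_{L^\infty(\R^N)}\big)\|\phi\|_{W^{1,2}(B')}.
\end{equation}
Indeed, $\int|f(x+z)-f(x)||\phi(x+z)-\phi(x)|\,dx$ is at most $4\|f\|_\infty\|\phi\|_1$ for all $z$, and at most $|z|^2\|\nabla f\|_{L^2(B)}\|\nabla\phi\|_2$ for $|z|<\operatorname{dist}(B',\partial B)$.

\begin{Definition}\label{defsol}
Let $u\in L^\infty(\R^N\times(0,T))\cap C(0,T;L^2_{\rm loc}(\Omega))\cap L^2(0,T;W^{1,2}_{\rm loc}(\Omega))$.
We call $u$ a weak supersolution of \eqref{eq} if
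\begin{equation}\label{weak}
\int_0^T\int_\Omega\big(-u\,\partial_t\phi+\nabla u\cdot\nabla\phi\big)\,dx\,dt+\int_0^T\cE_t(u,\phi)\,dt\ge0
\end{equation}
for all nonnegative $\phi\in C_c^\infty(\Omega\times(0,T))$.
\end{Definition}

The definition in \cite{GK} has the same function spaces and a larger class of test functions, so every supersolution in the sense of \cite{GK} is covered.

\begin{Definition}
As in \cite{GK}, the tail of a function $v$ is
\[
\mathrm{Tail}_\infty(v;x_0,R,t_1,t_2)=R^2\esssup_{t_1<t<t_2}\int_{\R^N\setminus B_R(x_0)}\frac{|v(y,t)|}{|y-x_0|^{N+2s}}\,dy.
\]
\end{Definition}

The following is the main result.

\begin{Theorem}\label{main}
Let $0<r\le1$ and $r<\frac R2$. Let $u$ be a weak supersolution of \eqref{eq} that is nonnegative in $B_R(x_0)\times(t_0-r^2,t_0+r^2)\subset\Omega\times(0,T)$. Put
\begin{gather*}
V^-=B_{\frac r2}(x_0)\times(t_0-r^2,t_0-\tfrac34r^2),\qquad
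V^+=B_{\frac r2}(x_0)\times(t_0+\tfrac34r^2,t_0+r^2),\\
\cT=\Big(\frac rR\Big)^2\mathrm{Tail}_\infty(u_-;x_0,R,t_0-r^2,t_0+r^2),\qquad M=\essinf_{V^+}u+\cT.
\end{gather*}
Then, with $C=C(N,s,\Lambda)$,
\begin{equation}\label{weaktype}
\frac{|V^-\cap\{u>k\}|}{|V^-|}\le C\Big(\frac Mk\Big)^{1+\frac2N}\quad\text{for all }k>0.
\end{equation}
Moreover, for every $0<q<1+\frac2N$ there is $C=C(N,s,\Lambda,q)$ such that
\begin{equation}\label{harnack}
\left(\fint_{V^-}(u+\cT)^q\,dx\,dt\right)^{\frac1q}\le C\Big(\essinf_{V^+}u+\cT\Big).
\end{equation}
\end{Theorem}

\begin{Remark}
The main theorem of \cite{GK} is \eqref{harnack} for $0<q<1+\frac2N$ if $N>2$ and for $0<q<\frac32$ if $N=2$, under the additional assumption $K\ge\Lambda^{-1}|x-y|^{-N-2s}$.
If $u$ is nonnegative in all of $\R^N\times(t_0-r^2,t_0+r^2)$, then $\cT=0$.
\end{Remark}

We need two elementary lemmas. The first one will remove $u$ from the nonlocal term.

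\begin{Lemma}\label{algebra}
If $a_i\ge0$, $g_i\ge0$ and $h_i>0$ for $i=1,2$, then
\[
(a_1-a_2)\Big(\frac{g_1h_1}{a_1+h_1}-\frac{g_2h_2}{a_2+h_2}\Big)
\le2(g_1+g_2)\big(\sqrt{h_1}-\sqrt{h_2}\big)^2+2(h_1+h_2)\big(\sqrt{g_1}-\sqrt{g_2}\big)^2.
\]
\end{Lemma}

\begin{proof}
By symmetry we may assume $a_1\ge a_2$. Put $m=\min\{h_1,h_2\}$, $b_i=a_i+m$, $X=\sqrt{g_1h_1}$ and $Y=\sqrt{g_2m}$.
Since $a_1+h_1\ge b_1$ and $\frac{h_2}{a_2+h_2}\ge\frac m{b_2}$, the left-hand side is at most
\[
(b_1-b_2)\Big(\frac{X^2}{b_1}-\frac{Y^2}{b_2}\Big)=X^2+Y^2-\frac{b_2}{b_1}X^2-\frac{b_1}{b_2}Y^2\le(X-Y)^2.
\]
The claim follows because $X-Y=\sqrt{g_1}\,(\sqrt{h_1}-\sqrt m)+\sqrt m\,(\sqrt{g_1}-\sqrt{g_2})$.
\end{proof}

The right-hand side in Lemma \ref{algebra} leads to the quantity
\[
\cD f(x)=\int_{\R^N}\frac{\big(\sqrt{f(x+z)}-\sqrt{f(x)}\big)^2}{|z|^{N+2s}}\,dz,\qquad f\ge0.
\]
On functions of $(x,t)$, it acts in the variable $x$. Note that $\cD f$ is bounded if $\sqrt f$ is bounded and Lipschitz.
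Let $\Gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ for $t>0$, and $\Gamma_t=0$ for $t\le0$.

\begin{Lemma}\label{gauss}
The function $P_t=\Gamma_t+\cD\Gamma_t$ satisfies
\[
\|P_t\|_{L^1(\R^N)}\le Ct^{-s}\quad\text{and}\quad\|P_t\|_{L^\infty(\R^N)}\le Ct^{-\frac N2-s}\qquad\text{for }0<t\le2.
\]
\end{Lemma}

\begin{proof}
The function $f=\sqrt{\Gamma_1}$ satisfies $\|f(\cdot+z)-f\|_p\le C\min\{1,|z|\}$ for $p=2$ and $p=\infty$.
Hence $\cD\Gamma_1\in L^1\cap L^\infty$. Now use $\cD\Gamma_t(x)=t^{-\frac N2-s}(\cD\Gamma_1)(x/\sqrt t)$.
\end{proof}

\section{Energy estimate}
In this section and the next, we work at unit scale. We assume that $u$ is a weak supersolution in $B_2\times(-1,1)$, that $u\ge0$ in this cylinder, and that for some $S\ge0$,
\begin{equation}\label{S}
\int_{\R^N}u_-(y,t)K(x,y,t)\,dy\le S\quad\text{for a.e. }(x,t)\in B_{7/4}\times(-1,1).
\end{equation}
The next lemma is the only place where the equation is used.

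\begin{Lemma}\label{energy}
Let $h\ge1$ and $F\ge0$ be functions on $\R^N\times(-1,1)$ such that $h$, $\nabla h$ and $F$ are bounded and $\partial_th-\Delta h=F$ in the sense of distributions.
Let $-1<t_1<t_2<1$, and let $g\in C^2(\R^N\times[t_1,t_2])$ be nonnegative, vanish for $|x|\ge\frac74$, and satisfy $\partial_tg+\Delta g\ge0$. Then
\[
\iint gF\Big(\log\Big(1+\frac uh\Big)-1\Big)\le\int_{B_2}(ug)(x,t_2)\,dx+4\Lambda\iint\big(g\,\cD h+h\,\cD g\big)+2S\iint g,
\]
where the double integrals are taken over $\R^N\times(t_1,t_2)$.
\end{Lemma}

\begin{proof}
For $a\ge0$ and $b\ge1$, let $\Phi(a,b)=b\log(1+\frac ab)$. Then
\[
0\le\Phi\le a,\qquad\Phi_a=\frac b{a+b},\qquad\Phi_b=\log\Big(1+\frac ab\Big)-\frac a{a+b}\ge\log\Big(1+\frac ab\Big)-1.
\]
Moreover, $\Phi$ is concave, since its Hessian is the quadratic form $(\alpha,\beta)\mapsto-\frac{(b\alpha-a\beta)^2}{b(a+b)^2}$.

Let $\rho_\eps$ be a standard even mollifier in $\R^{N+1}$, with $\eps$ small, and let $u_\eps$, $h_\eps$, $F_\eps$ be the convolutions of $u$, $h$, $F$ with $\rho_\eps$.
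On the support of $g$, the chain rule and concavity give
\[
(\partial_t-\Delta)\Phi(u_\eps,h_\eps)\ge\frac{h_\eps}{u_\eps+h_\eps}(\partial_t-\Delta)u_\eps+F_\eps\Big(\log\Big(1+\frac{u_\eps}{h_\eps}\Big)-1\Big).
\]
We multiply by $g$ and integrate. Since $0\le\Phi(u_\eps,h_\eps)\le u_\eps$, the left-hand side becomes
\[
\int g\,\Phi(u_\eps,h_\eps)\,dx\,\Big|_{t_1}^{t_2}-\iint\Phi(u_\eps,h_\eps)(\partial_tg+\Delta g)\le\int_{B_2}(u_\eps g)(x,t_2)\,dx.
\]
Define
\[
\phi^\eps=\frac{gh_\eps}{u_\eps+h_\eps}\quad\text{and}\quad\phi=\frac{gh}{u+h}\quad\text{in }B_{7/4}\times(t_1,t_2),
\]
and extend both by zero. The function $\rho_\eps*\phi^\eps$ is admissible in \eqref{weak}, which gives
\[
\iint\phi^\eps(\partial_t-\Delta)u_\eps\ge-\int_{-1}^1\cE_t(u,\rho_\eps*\phi^\eps)\,dt.
\]

Now let $\eps\to0$. The functions $u_\eps$, $h_\eps$, $F_\eps$ converge boundedly almost everywhere, and $u_\eps(\cdot,t_2)\to u(\cdot,t_2)$ in $L^2(B_{7/4})$.
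Also $\nabla u_\eps\to\nabla u$ and $\nabla h_\eps\to\nabla h$ in $L^2_{\rm loc}$, while $\Phi_a$ has a bounded continuous gradient.
Thus $\phi^\eps$, and with it $\rho_\eps*\phi^\eps$, converges to $\phi$ in $L^2(-1,1;W^{1,2}_0(B_{15/8}))$.
By \eqref{cont} we may pass to the limit, and we obtain
\begin{equation}\label{limit}
\iint gF\Big(\log\Big(1+\frac uh\Big)-1\Big)\le\int_{B_2}(ug)(x,t_2)\,dx+I_1+I_2,
\end{equation}
where
\[
I_1=\int_{t_1}^{t_2}\cE_t(u_+,\phi)\,dt\quad\text{and}\quad I_2=-\int_{t_1}^{t_2}\cE_t(u_-,\phi)\,dt.
\]

\noindent\textbf{Estimate of $I_1$:}
We have $\phi=gh/(u_++h)$ in all of $\R^N\times(t_1,t_2)$. Apply Lemma \ref{algebra} to the values of $u_+$, $g$, $h$ at $(x,t)$ and $(y,t)$, multiply by $K(x,y,t)$ and integrate. By \eqref{kernel},
\[
I_1\le4\Lambda\iint\big(g\,\cD h+h\,\cD g\big).
\]

\noindent\textbf{Estimate of $I_2$:}
Since $u_-\phi=0$ and $0\le\phi\le g$, the symmetry of $K$ and \eqref{S} give
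\[
I_2=2\iint\phi(x,t)\int_{\R^N}u_-(y,t)K(x,y,t)\,dy\,dx\,dt\le2S\iint g.
\]
Inserting these two bounds in \eqref{limit} proves the lemma.
\end{proof}

\section{Estimates for weak supersolutions}
At unit scale, the cylinders of Theorem \ref{main} are
\[
Q^-=B_{1/2}\times(-1,-\tfrac34)\quad\text{and}\quad Q^+=B_{1/2}\times(\tfrac34,1).
\]
Let $\psi(x)=(1-\frac23|x|^2)_+^3$ and $\lambda=\frac14(N+4)^2$.
Given a point $(\xi,\tau)\in Q^+$ and a measurable set $E\subset Q^-$ with $|E|>0$, we choose
\begin{equation}\label{gh}
\begin{aligned}
g(x,t)&=e^{-\lambda(\tau-t)}\,(\psi\Gamma_{\tau-t})(x-\xi),&&-1<t<\tau,\\
h(x,t)&=1+\fint_E\Gamma_{t-\theta}(x-y)\,dy\,d\theta,&&-1<t<1.
\end{aligned}
\end{equation}

\begin{Lemma}\label{weights}
The functions $g$, $h$ and $F=|E|^{-1}\chi_E$ satisfy the assumptions of Lemma \ref{energy} whenever $-1<t_1<t_2<\tau$. With constants independent of $\xi$, $\tau$ and $E$, we have
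\begin{enumerate}
\item[(i)] $c\le g\le1$ in $Q^-$;
\item[(ii)] $h\le3|E|^{-\frac N{N+2}}$;
\item[(iii)] $\displaystyle\int_{-1}^\tau\int_{\R^N}(g+\cD g)(h+\cD h)\,dx\,dt\le C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\textbf{Properties of $g$:}
The function $\psi$ is $C^2$ and supported in $B_{5/4}$, so $g$ is $C^2$ and vanishes for $|x|\ge\frac74$.
With $w=(1-\frac23|x|^2)_+$ we have $\Delta\psi=16w-4(N+4)w^2$, and hence
\[
\Delta\psi+\lambda\psi=w\Big(4-\frac{N+4}2w\Big)^2\ge0.
\]
Both $\psi$ and $\Gamma_{\tau-t}$ are radially nonincreasing, so $\nabla\psi\cdot\nabla\Gamma_{\tau-t}\ge0$. Therefore
\[
\partial_tg+\Delta g=e^{-\lambda(\tau-t)}\big[(\Delta\psi+\lambda\psi)\Gamma_{\tau-t}+2\nabla\psi\cdot\nabla\Gamma_{\tau-t}\big](x-\xi)\ge0.
\]
For $(x,t)\in Q^-$ we have $|x-\xi|<1$ and $\frac32<\tau-t<2$, which gives (i).

\smallskip
\noindent\textbf{Properties of $h$:}
Since $h-1$ is the heat potential of $F$, we have $\partial_th-\Delta h=F$. Its gradient is bounded because $F$ is bounded and $\|\nabla\Gamma_t\|_1=Ct^{-1/2}$.
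Splitting the integral in \eqref{gh} according to whether $t-\theta\le\delta$ or $t-\theta>\delta$, we get
\[
h\le1+\frac\delta{|E|}+\delta^{-\frac N2}\quad\text{for all }\delta>0.
\]
As $|E|\le1$, the choice $\delta=|E|^{\frac2{N+2}}$ gives (ii).

\smallskip
\noindent\textbf{Proof of (iii):}
Since $0\le\psi\le1$, we have $\cD(\psi\Gamma_t)\le2\cD\Gamma_t+2\Gamma_t\,\cD\psi$, and $\cD\psi$ is bounded because $\sqrt\psi$ is Lipschitz. Thus
\[
(g+\cD g)(x,t)\le CP_{\tau-t}(x-\xi).
\]
For nonnegative integrable functions $a$, $b$ on any measure space, the Cauchy-Schwarz inequality gives
\[
\bigg(\Big(\int a\Big)^{\frac12}-\Big(\int b\Big)^{\frac12}\bigg)^2\le\int\big(\sqrt a-\sqrt b\big)^2.
\]
We apply this to the integrals defining $h(x+z,t)$ and $h(x,t)$, counting the constant $1$ as an extra atom of the measure. It follows that
\[
(h+\cD h)(x,t)\le1+\fint_EP_{t-\theta}(x-y)\,dy\,d\theta.
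\]
By Lemma \ref{gauss}, $\int_{-1}^\tau\|P_{\tau-t}\|_1\,dt\le C$. It remains to bound
\[
J=\int_\theta^\tau\int_{\R^N}P_{\tau-t}(x-\xi)\,P_{t-\theta}(x-y)\,dx\,dt
\]
uniformly in $(y,\theta)\in Q^-$. For $t<0$ the first factor is at most $C$, since $\tau-t>\frac34$. For $t>0$ the second factor is at most $C$, since $t-\theta>\frac34$. Using the $L^1$ bound of Lemma \ref{gauss} for the other factor, and $s<1$, we conclude that
\[
J\le C\int_\theta^0(t-\theta)^{-s}\,dt+C\int_0^\tau(\tau-t)^{-s}\,dt\le C.\qedhere
\]
\end{proof}

With these weights, the energy estimate becomes a logarithmic estimate on an arbitrary subset of $Q^-$.

\begin{Lemma}\label{log}
For every measurable set $E\subset Q^-$ with $|E|>0$,
\[
\fint_E\log\Big(1+\tfrac13|E|^{\frac N{N+2}}u\Big)\,dx\,dt\le C\Big(1+S+\essinf_{Q^+}u\Big).
\]
\end{Lemma}

\begin{proof}
Let $\xi\in B_{1/2}$ and $\frac34<t_2<\tau<1$. Apply Lemma \ref{energy} with the functions in \eqref{gh}, and let $t_1\downarrow-1$.
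By (i) and (iii) of Lemma \ref{weights},
\[
c\fint_E\log\Big(1+\frac uh\Big)\,dx\,dt-1\le\int_{B_2}u(x,t_2)\,\Gamma_{\tau-t_2}(x-\xi)\,dx+C(1+S).
\]
The left-hand side does not depend on $\xi$, $t_2$ or $\tau$. As $\tau\downarrow t_2$, the integral on the right tends to $u(\xi,t_2)$ for almost every $\xi\in B_{1/2}$.
Taking the essential infimum over $(\xi,t_2)\in Q^+$ and using (ii) completes the proof.
\end{proof}

\section{Proof of the main result}
\noindent\textbf{Proof of Theorem \ref{main}:}
Fix $M'>M$ and let $v(x,t)=u(x_0+rx,t_0+r^2t)/M'$. Then $v$ is a weak supersolution in $B_2\times(-1,1)$ for the kernel
\[
\widetilde K(x,y,t)=r^{N+2}K(x_0+rx,x_0+ry,t_0+r^2t)\le\frac{\Lambda r^{2-2s}}{|x-y|^{N+2s}},
\]
which satisfies \eqref{kernel} because $r\le1$. Moreover, $\essinf_{Q^+}v\le1$, and $v\ge0$ in $B_{R/r}\times(-1,1)$, where $R/r>2$.
If $|x|<\frac74$ and $|y|\ge2$, then $|x-y|\ge|y|/8$. Hence, for almost every $(x,t)\in B_{7/4}\times(-1,1)$,
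\[
\int_{\R^N}v_-(y,t)\widetilde K(x,y,t)\,dy
\le8^{N+2s}\Lambda\,r^{2-2s}\int_{\R^N\setminus B_{R/r}}\frac{v_-(y,t)}{|y|^{N+2s}}\,dy
\le8^{N+2s}\Lambda\,\frac{\cT}{M'}.
\]
So $v$ satisfies \eqref{S} with $S=8^{N+2s}\Lambda$.

Let $k>0$ and $E=Q^-\cap\{v>k/M'\}$. If $|E|>0$, then Lemma \ref{log} gives
\[
\log\Big(1+\frac k{3M'}|E|^{\frac N{N+2}}\Big)\le C.
\]
Thus in all cases $|E|\le C(M'/k)^{1+\frac2N}$. Since $|E|/|Q^-|$ is the left-hand side of \eqref{weaktype}, letting $M'\downarrow M$ proves \eqref{weaktype}.

Finally, let $0<q<1+\frac2N$. If $M=0$, then $\cT=0$, and $u=0$ almost everywhere in $V^-$ by \eqref{weaktype}. If $M>0$, then
\[
\fint_{V^-}u^q\,dx\,dt\le M^q+Cq\int_M^\infty k^{q-1}\Big(\frac Mk\Big)^{1+\frac2N}dk\le C(N,s,\Lambda,q)\,M^q.
\]
Since $(u+\cT)^q\le2^q(u^q+M^q)$ in $V^-$, this proves \eqref{harnack}.\qed

\end{document}
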